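\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\conv}{conv}

\title{\bfseries Strategic Exploration with Hidden Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much free-riding a team of $N$ innovators can avoid when effort
is unobservable. Exploration produces small public discoveries at random times.
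If the author of a discovery is identified with any positive probability,
equilibria approach the cooperative solution as discoveries become small, at a
fixed discount rate and without payments. If discoveries are anonymous, the best
equilibrium payoff is given by an explicit Bellman equation and lies between the
cooperative payoffs of teams of $N-1$ and $N$ players. We prove these results for
the Brownian landscape of Li (2021). They follow from a construction that is
uniform over landscapes, and that also yields efficiency with credit for general
learning and search processes once each trial is divided into many small steps.
\end{abstract}

\section{Introduction}

Shared technologies improve through the work of people who cannot watch one
another. A scientist, a plant breeder, or a contributor to a software library
sees the results that colleagues obtain, and often the names attached to them.
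She does not see the hours behind those results. A colleague who has produced
nothing may have been unlucky, or may have spent the time exploiting what was
already known.

Li (2021) studies the resulting free-rider problem in a game where $N$ players
explore a Brownian landscape of technologies. All Markov equilibria in the class
he considers are inefficient, and he leaves open whether other equilibria can be
efficient. In two-armed bandit games with Brownian learning they can
(H\"orner, Klein and Rady, 2022), because a player who is seen to shirk can be
punished at once. That threat is unavailable when effort is hidden. Can a team
still explore efficiently? If it cannot, how much does it lose?

This paper answers both questions. We let effort generate discoveries at a
Poisson rate, with one discovery taking $h$ units of effort on average.
Discoveries are public, and each is \emph{credited} to its author with
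probability $q$. On the Brownian landscape a discovery moves the frontier by
$h$, so Li's law of motion is recovered as $h\to0$.

In that limit we find the best payoff over all perfect public equilibria. After
normalization by the current flow payoff, it is a function $U$ of the gap between
the best and the latest technology. Where exploration takes place it solves
\[
 \tfrac12\sigma^2U''-\mu U'=r\,g(U),
\]
and the strategic environment enters only through $g$:
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{ll}
\hline
Equilibria & $g(u)$\\
\hline
all, with $q>0$ & $g^*(u)=u/N$\\
all, with $q=0$ & $g^\circ(u)=\min\bigl\{\max\{1,u/N\},\ \frac{u-1/N}{N-1}\bigr\}$\\
strongly symmetric, any $q$ & $g^\dagger(u)=\max\{1,u/N\}$\\
\hline
\end{tabular}
\end{center}
The first row is the cooperative solution. Any positive chance of credit thus
removes the loss from free-riding, although credit has no intrinsic value and
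discoveries are free to use. The second row is strictly inefficient, but is at
least as good as full cooperation among $N-1$ players. For $N=2$ it is exactly
the payoff of Li's best Markov equilibrium. The third row is Li's symmetric
Markov equilibrium.

The Brownian structure is needed only in the last step of the argument. Our main
result, Proposition~\ref{p:main}, constructs equilibria for an arbitrary process
of knowledge, with error bounds that do not depend on the process. It asks that
the surplus from continuing be large relative to the cost of a single discovery.
Brownian noise supplies this margin. So does dividing each trial into many small
steps, whatever is learned from the trials.

The main difficulty is to find something with which to reward effort. Without
money, a player can be rewarded only by relief from future work. But exploration
may end, possibly without warning, and the set of equilibrium payoffs then
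shrinks to a point. We show that whenever free-riding causes a loss, letting one
player rest moves a comparable amount of payoff to her. A short spell of
inefficient play therefore creates a stock of rewards, and the team can reuse
this stock to motivate a much longer spell of efficient play.

\subsection{Related Literature}

The paper connects two lines of work. The first is strategic experimentation,
which began with Bolton and Harris (1999) and Keller, Rady and Cripps (2005), and
which Li (2021) brought to the landscapes of Callander (2011). H\"orner, Klein
and Rady (2022) obtain efficiency as a limit of equilibria of discrete-time
games. They assume observed actions and a two-state bandit, and find that
strongly symmetric equilibria suffice. Our results are also limit results. We
allow hidden actions and general processes, and asymmetry is then indispensable.

The closest model is that of Curello (2021), where hidden effort produces
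credited Poisson improvements in a common stock. He shows that the symmetric
Markov equilibrium is the only strongly symmetric one, and that no equilibrium
sustains effort beyond the single-agent threshold. Proposition~\ref{p:sym} is a
counterpart of the first finding. The second reflects the unraveling that our
margin condition excludes. Bonatti and H\"orner (2011) and Georgiadis (2015)
study other dynamic teams with hidden effort, and Wu (2023) restores efficient
experimentation through contracts that share the returns.

The second line concerns imperfect monitoring. The reason why anonymity is costly
goes back to Holmstr\"om (1982) and Radner, Myerson and Maskin (1986). The
weakness of collective punishment under good-news signals is due to Abreu,
Milgrom and Pearce (1991). Our construction uses self-generation (Abreu, Pearce
and Stacchetti, 1990), transfers along tangent hyperplanes (Fudenberg, Levine and
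Maskin, 1994), and the idea that multiple equilibria late in a game provide
rewards earlier (Benoit and Krishna, 1985). P\k{e}ski and Wiseman (2015) prove a
folk theorem at a fixed discount rate for games with finitely many, slowly
changing states, under identifiability and dimension conditions. Here the state
space is general, payoff sets degenerate where exploration ends, and anonymous
discoveries do not distinguish between deviators.

\section{The Exploration Game}

There are $N\ge2$ players, who discount at rate $r>0$ in continuous time. A
\emph{landscape} consists of a standard Borel space $\cX$ of states of knowledge,
a transition kernel $P$, and Borel functions $s,m:\cX\to\R_+$. These are the flow
payoffs from exploitation and from exploration. Write
\[
 c=s-m,\qquad f=\max\{s,m\},\qquad PV(x)=\int V(x')\,P(dx'\mid x).
\]
A player $i$ who devotes the fraction $k_i\in[0,1]$ of her resource to
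exploration earns the flow $s-k_ic$ and makes discoveries at rate $k_i/h$. Each
discovery moves the common state $X_t$ according to $P$. Her payoff is
\[
 \E\int_0^\infty r\me^{-rt}\bigl(s(X_t)-k_{i,t}\,c(X_t)\bigr)\,dt .
\]
The intensity of exploration is $K=\sum_ik_i$, and $K_{\neg i}=K-k_i$.

Discoveries and states are public, and effort is private. With probability
$q\in[0,1]$, independently across discoveries, the author is announced. There is
also public randomization: a payoff-irrelevant Poisson clock rings at rate $1/h$,
and a uniform random variable is drawn at time zero and at each \emph{event},
meaning a discovery or a ring.

A public strategy specifies effort as a Borel function of the public history and
the time since the last event. An \emph{equilibrium} is a perfect public
equilibrium, that is, a profile of public strategies that are mutual best
responses after every public history. It is \emph{strongly symmetric} if all
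players choose the same effort after every history. Let $\bar v(x)$ be the
supremum of the players' average payoff over all equilibria starting from $x$.

The state may record the entire sequence of past findings, so the Markov
formulation is no restriction. Two examples are of particular interest.

\paragraph*{The Brownian landscape.} The quality of technologies follows a
Brownian path with drift $\mu$ and volatility $\sigma>0$. Each discovery reveals
the next segment of length $h$. The state is $(a,\ell)$, where $\ell$ is the best
quality found and the \emph{gap} $a\ge0$ is its excess over the quality at the
frontier. Flow payoffs are $s=\me^\ell$ and $m=0$. As in Li (2021), we assume
\begin{equation}\label{e:li}
 N(\mu+\sigma^2/2)<r .
\end{equation}

\paragraph*{Bayesian sampling.} A discovery is the outcome of a trial of a risky
arm. The state is the posterior over an arbitrary parameter, $m$ is the posterior
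mean of the arm's flow payoff, and $s$ is constant.

\subsection{Reformulated Game}

From now on we measure time in units of $h$. Player $i$ then makes discoveries at
rate $k_i$, the clock rings at rate one, and the discount rate is
\[
 \eta=rh .
\]

\begin{assumption}\label{a:1}
$Pf\ge f$, and there are a finite Borel function $F\ge f$ and a number
$\nu\in[0,\eta/N)$ such that $PF\le(1+\nu)F$.
\end{assumption}

The first part says that knowledge does not lower the myopic payoff on average.
The second bounds all payoffs by $\bar F=\eta F/(\eta-N\nu)$. Bayesian sampling
satisfies the assumption with $F=s+m$. The Brownian landscape satisfies it for
small $h$ (Appendix~\ref{s:brown}). We maintain it throughout.

\section{Joint Maximization of Average Payoffs}

Fix a state, and suppose that the intensity is $K$ until the next discovery,
after which the expected average payoff is $w\ge f$. The current average payoff
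is then
\[
 \varphi_K(w)=\frac{\eta(s-Kc/N)+Kw}{\eta+K}.
\]
Here and below we suppress the state. This expression is monotone in $K$, so its
maximum over $K\in[0,N]$ is
\[
 T^*(w)=\max\{s,\varphi_N(w)\}.
\]
Call a Borel function $V$ \emph{admissible} if $f\le V\le CF$ for some constant
$C$.

\begin{proposition}[Cooperative Solution]\label{p:coop}
The highest feasible average payoff $V^*$ is the unique admissible solution of
$V=T^*(PV)$.
\end{proposition}

\section{The Strategic Problem}

\subsection{Best Responses and Equilibria}

Consider play that is constant until the next event. Let $z\in\R^N$ be the vector
of continuation payoffs after a ring. Let $\omega^0$ be the expected vector after
an uncredited discovery, and $\omega^j$ that after a discovery credited to $j$. A
discovery made by $j$ thus leads on average to
$w^j=(1-q)\omega^0+q\omega^j$. With $\one=(1,\dots,1)$, the current payoff vector
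$v$ satisfies
\begin{equation}\label{e:pk}
 (\eta+K+1)v=\eta(s\one-ck)+\sum_{j=1}^Nk_jw^j+z .
\end{equation}
Given the other variables, $v_i$ is a ratio of affine functions of $k_i$, and its
derivative has the sign of $w^i_i-v_i-\eta c$. Hence one of $0$ and $1$ maximizes
it, and $k_i$ is a maximizer if and only if
\begin{equation}\label{e:ic}
 k_i>0\ \Rightarrow\ w^i_i-v_i\ge\eta c,\qquad
 k_i<1\ \Rightarrow\ w^i_i-v_i\le\eta c .
\end{equation}

Given compact sets $\cW,\cZ\subset\R^N$, say that $v$ is \emph{generated} if
\eqref{e:pk} holds, and \eqref{e:ic} holds for all $i$, for some $k\in[0,1]^N$,
$\omega^0,\dots,\omega^N\in\cW$ and $z\in\cZ$. Let $B_x(\cW,\cZ)$ be the convex
hull of the vectors generated at state $x$. It is compact and increases with
$\cW$ and $\cZ$. For a set-valued map $\cE$, let $P\cE(x)$ be the set of
$P(\cdot\mid x)$-integrals of its Borel selections.

\begin{lemma}[Self-Generation]\label{l:sg}
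Let $\cE$ be a Borel map with nonempty compact convex values
$\cE(x)\subset[0,\bar F(x)]^N$. If $\cE(x)\subset B_x(P\cE(x),\cE(x))$ for all
$x$, then every vector in $\cE(x)$ is an equilibrium payoff at $x$.
\end{lemma}

A useful special case is play that ignores both credit and the clock, so that
$\omega^j=w$ for all $j$ and $z=v$. Then \eqref{e:pk} gives
\begin{equation}\label{e:stat}
 v=\frac{\eta(s\one-ck)+Kw}{\eta+K},\qquad
 w_i-v_i-\eta c=\frac{\eta\,[\,w_i-s-(\eta+K_{\neg i})c\,]}{\eta+K}.
\end{equation}

\section{Symmetric Equilibrium}

Suppose that every player expects the same number $w\ge f$ after the next
discovery. By \eqref{e:stat}, the following common effort is a best response to
itself. If $c\le0$, it is one. If $c>0$, it is the point of $[0,1]$ nearest to
$(w-s-\eta c)/((N-1)c)$. The resulting payoff is
\[
 T^\dagger(w)=\max\bigl\{s,\ \min\{\varphi_N(w),\,w-\eta c\}\bigr\}.
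\]
Let $V^\dagger$ be the largest admissible solution of $V=T^\dagger(PV)$. Its
existence is shown in Appendix~\ref{s:prelim}.

\begin{proposition}[Symmetric Equilibrium]\label{p:sym}
For every $q$, the highest payoff of a strongly symmetric equilibrium is
$V^\dagger$. It is attained by a Markov equilibrium.
\end{proposition}

A player explores only if a discovery raises her payoff by her whole cost
$\eta c$. Under symmetry it must then raise everyone's payoff by that amount, so
the team gains nothing from sharing costs.

\section{Asymmetric Equilibria and Welfare Properties}

\subsection{The Cost of Anonymity}

When discoveries are anonymous, the same argument applies to the average payoff
whenever every player explores. It does not apply if one player rests, because
her payoff can fall when the others' payoffs rise. She acts as a budget breaker,
at the price of an intensity of at most $N-1$. This leads to the operator
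\[
 T^\circ(w)=\max\{T^\dagger(w),\ \varphi_{N-1}(w)\}.
\]
Let $V^\circ$ be the largest admissible solution of $V=T^\circ(PV)$.

\begin{proposition}[Anonymous Discoveries]\label{p:anon}
If $q=0$, then $\bar v\le V^\circ$.
\end{proposition}

\subsection{Construction of Asymmetric Equilibria}

Let $T=T^*$ if $q>0$, and $T=T^\circ$ if $q=0$. We have seen that $\bar v$ is at
most the largest admissible solution of $V=T(PV)$. The main result is a converse.

\begin{proposition}[Attainability]\label{p:main}
Fix $N\ge2$, $q\in[0,1]$ and $\varepsilon\in(0,1)$. There are constants $M$ and
$\eta_0>0$, depending on nothing else, with the following property. Let
$\eta\le\eta_0$, take any landscape satisfying Assumption~\ref{a:1}, and let $W$
be an admissible function such that, at every state where $W>f$,
\begin{equation}\label{e:sub}
 W\le T(PW)-\varepsilon\eta\,PW
 \qquad\text{and}\qquad
 PW-s\ge M\eta\,PW .
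\end{equation}
Then from every state $x$ there is an equilibrium in which all players have the
same payoff, and this payoff is at least $(1-M\eta)W(x)$.
\end{proposition}

The first inequality in \eqref{e:sub} amounts to additional discounting at a rate
of about $\varepsilon r$. The second is the \emph{margin}: wherever $W$ relies on
exploration, the relative surplus from continuing must be at least $Mrh$.

To prove the proposition we track a three-parameter family of payoff sets. Each
is a simplex, whose vertices favor one player each, with a paraboloid on top.
When the simplex is small, we enlarge it by letting the favored player rest.
When it is large relative to the cost of a discovery, we provide incentives by
moving along the paraboloid. A linear function of the three parameters records
both welfare and the size of the simplex, and so charges the loss from
enlargement only once. Linearity lets this account pass through expectations,
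which is why no regularity of the landscape is needed.

Some margin is necessary. Let $m=0$, and let $s>0$ grow by the factor $1+3\eta/4$
at each of the first $\lceil1/\eta\rceil$ discoveries and stay constant
afterwards. As $\eta\to0$, the cooperative payoff tends to $\me^{3/4-1/N}>1$
times the initial flow. Yet the last useful discovery raises a player's payoff by
at most $3\eta s/4$, which is less than her cost. Nobody attempts it, and by
backward induction nobody ever explores.

\subsection{Welfare Results}

Consider first the Brownian landscape. For $g\in\{g^*,g^\circ,g^\dagger\}$ as in
the Introduction, there are a unique threshold $\bar a>0$ and a unique $C^1$
function $U:\R_+\to[1,\infty)$ such that
\begin{equation}\label{e:ode}
 \tfrac12\sigma^2U''-\mu U'=r\,g(U)\ \text{ on }(0,\bar a),\qquad
 U=1\ \text{ on }[\bar a,\infty),\qquad U(0)+U'(0)=0 .
\end{equation}
Denote the three solutions by $U^*_N$, $U^\circ_N$ and $U^\dagger_N$.

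\begin{proposition}[Best Equilibrium on the Brownian Landscape]\label{p:brown}
Assume \eqref{e:li}. As $h\to0$, uniformly in the state $(a,\ell)$:
\begin{enumerate}[label=(\roman*)]
\item if $q>0$, then $\me^{-\ell}\bar v$ and $\me^{-\ell}V^*$ both converge to
$U^*_N(a)$;
\item if $q=0$, then $\me^{-\ell}\bar v$ converges to $U^\circ_N(a)$;
\item $\me^{-\ell}V^\dagger$ converges to $U^\dagger_N(a)$.
\end{enumerate}
\end{proposition}

The functions $U^*_N$ and $U^\dagger_N$ are the cooperative and symmetric
equilibrium payoffs in Li (2021, Propositions 1 and 5). The function $U^\circ_2$
is the average payoff of his turn-taking equilibria (Propositions 6 and 7). With
two players and anonymous discoveries, history dependence therefore cannot
improve on that payoff in the limit.

\begin{corollary}\label{c:rank}
$U^*_{N-1}\le U^\circ_N\le U^*_N$, and the second inequality is strict wherever
$U^*_N>1$.
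\end{corollary}

This changes the conclusions for large teams. If $\mu+\sigma^2/2=0$, then
$U^\dagger_N$ stays bounded while $U^*_N\to\infty$ (Li, 2021, Corollaries 1
and 3). By Corollary~\ref{c:rank}, $U^\circ_N\to\infty$ as well, at every
discount rate. If $\mu+\sigma^2/2<0$, then $U^\circ_N$ and $U^*_N$ have the same
limit, which exceeds that of $U^\dagger_N$.

Now take any landscape satisfying Assumption~\ref{a:1}, with any fixed $h$, and
call its transitions \emph{trials}. In its \emph{$n$-fold subdivision}, a trial
is completed after $n$ discoveries, each taking $h/n$ units of effort on average.
The state is $(x,l)$ with $0\le l<n$, and flow payoffs depend only on $x$. A
discovery raises $l$ by one, except that $(x,n-1)$ moves to $(x',0)$ with
$x'\sim P(\cdot\mid x)$. A subscript $n$ denotes a value in the subdivided game
at a given initial state $(x,0)$.

\begin{proposition}[Best Equilibrium on a General Landscape]\label{p:gen}
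As $n\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item if $q>0$, then $V^*_n-\bar v_n\to0$;
\item if $q=0$ and $\sup_jP^jf(x)<\infty$, then $V^\circ_n-\bar v_n\to0$;
\item if $q=0$, then $\liminf(\bar v_n-\widehat V_n)\ge0$, where $\widehat V_n$
is the cooperative payoff of a team of $N-1$ players.
\end{enumerate}
\end{proposition}

Part (i) allows any prior, any signal structure, and any payoff that increases
with the best quality found, subject only to Assumption~\ref{a:1}. The additional
condition in part (ii) holds for Bayesian sampling and for every bounded
landscape.

\section{Discussion}

\paragraph*{Monitoring.} The equilibria we construct remain equilibria if effort
is observed, since the players can ignore what they see. The upper bounds in
Propositions~\ref{p:sym} and~\ref{p:anon} do rely on hidden effort. They also
concern public strategies only. Private randomization can help in static
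partnerships (Legros and Matthews, 1993), and we do not know whether it helps
here. The question does not affect the efficiency results for $q>0$.

\paragraph*{Limits.} The constants in Proposition~\ref{p:main} depend on $N$ and
$q$. Our statements about large teams and rare credit therefore take $h\to0$
first.

\paragraph*{Exploration.} Players choose how much to explore but not where. With
several directions, a player who owes future work might steer the team toward
states in which that work is not needed. Our construction does not cover this
case.

\section{Concluding Remarks}

When progress comes in small steps and the margin condition holds, hidden effort
need not cause a substantial loss. A team that sometimes learns who made a
discovery can approach the cooperative solution by adjusting who works later. A
team that never learns it can still do as well as a fully cooperative team with
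one member fewer.

\appendix

\section{Properties of Payoff Functions}\label{s:prelim}

Under any effort process, $\me^{-N\nu t}F(X_t)$ is a nonnegative local
supermartingale. Hence
\begin{equation}\label{e:growth}
 \E F(X_t)\le\me^{N\nu t}F(x),
\end{equation}
and every payoff lies in $[0,\bar F]$.

On $[f,\infty)$ the maps $T^\dagger,T^\circ,T^*$ are nondecreasing and
$1$-Lipschitz, and
\[
 f\le T^\dagger(w)\le T^\circ(w)\le T^*(w)\le w .
\]

\begin{proof}[Proof of Proposition~\ref{p:coop}]
The map $V\mapsto T^*(PV)$ is monotone and preserves the interval $[f,\bar F]$.
It multiplies a bound of the form $|V-V'|\le CF$ by $N(1+\nu)/(N+\eta)<1$. So it
has a unique admissible fixed point, to which its iterates converge from any
admissible function. The fixed point equation is equivalent to
\[
 \eta V=\max_{K\in[0,N]}\{\eta(s-Kc/N)+K(PV-V)\}.
\]
Dynkin's formula and \eqref{e:growth} identify the solution with the cooperative
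value.
\end{proof}

In particular, admissible subsolutions of $V=T^*(PV)$ lie below $V^*$, and
admissible supersolutions lie above it. Starting from $V^*$, the iterates of
$V\mapsto T^\dagger(PV)$ and of $V\mapsto T^\circ(PV)$ decrease. By dominated
convergence their limits are solutions, and each limit dominates every admissible
subsolution of its equation. These limits are $V^\dagger$ and $V^\circ$.

We also record two bounds on generated vectors. Let
$\cW\subset[f,(1+\nu)\bar F]^N$. Since $\eta F+N\nu\bar F=\eta\bar F$, equation
\eqref{e:pk} gives $v_i-\bar F\le(z_i-\bar F)/(\eta+K+1)$. Comparing $k_i$ with
the effort that yields the flow $f$ gives $v_i-f\ge(z_i-f)/(\eta+K'+1)$ for some
$K'\ge0$. Both denominators exceed one. Therefore, for compact $\cZ$,
\begin{equation}\label{e:box}
 B_x(\cW,[f,\bar F]^N)\subset[f,\bar F]^N,\qquad
 \cZ\subset B_x(\cW,\cZ)\ \Rightarrow\ \cZ\subset[f,\bar F]^N .
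\end{equation}
The lower bounds use only $\cW\subset[f,\infty)^N$.

\section{Equilibrium Characterization}

\subsection{Proof of Lemma~\ref{l:sg}}

We use two selection theorems. First, a Borel set with nonempty compact sections
has a Borel selector (Kechris, 1995, Theorem 18.18). Second, let $\cE$ be a Borel
map into the nonempty compact subsets of $\R^N$, bounded by a function that is
$P(\cdot\mid x)$-integrable for each $x$. Then $P\cE$ is Borel and
compact-valued, and there is a Borel function $\chi$ with
$\chi(x,\omega,x')\in\cE(x')$ and
$\int\chi(x,\omega,x')P(dx'\mid x)=\omega$ for all $\omega\in P\cE(x)$
(Mertens, 2003).

By Carath\'eodory's theorem and the first result, we can write each $v\in\cE(x)$
as a lottery over $N+1$ generated vectors, with weights and data
$(k,\omega^0,\dots,\omega^N,z)$ that are Borel in $(x,v)$. Define play as
follows. Given the promise $v$, the public draw selects a generated vector, and
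its $k$ is played until the next event. After a ring the new promise is $z$.
After a discovery leading to $x'$ it is $\chi(x,\omega^j,x')$, where $j$ is the
credited player or $0$.

Let $v_t$ be the generated vector in force at time $t$. By \eqref{e:pk} and
\eqref{e:ic}, the process
\[
 \me^{-\eta t}v_{i,t}+\int_0^t\eta\me^{-\eta t'}
 \bigl(s(X_{t'})-k_{i,t'}c(X_{t'})\bigr)\,dt'
\]
has zero drift if player $i$ conforms, and nonpositive drift under any effort
process she may choose. By \eqref{e:growth} it is a martingale in the first case
and a supermartingale in the second, and $\E\,\me^{-\eta t}v_{i,t}\to0$. So after
every history, conforming yields the promised payoff and deviating yields no
more.\qed

\subsection{Proof of Propositions~\ref{p:sym} and~\ref{p:anon}}

The common effort described in Section 5, with $w=PV^\dagger$, generates
$V^\dagger\one$. The verification just given shows that it defines a symmetric
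Markov equilibrium with payoff $V^\dagger$.

For the upper bounds, consider either the class of strongly symmetric equilibria,
with $\widetilde T=T^\dagger$, or the class of all equilibria when $q=0$, with
$\widetilde T=T^\circ$. Each class contains its continuation equilibria. We show
that if an admissible $V$ bounds the average payoffs in the class, then so does
$\widetilde T(PV)$. Iterating from $V^*$ completes the proof.

Fix $x$, put $w=PV(x)$, and let $\bar u$ be the supremum of the average payoffs
in the class at $x$. Take an equilibrium in the class and condition on the
initial draw. Let $k(t)$ and $v(t)$ be the efforts and continuation payoffs if no
event has occurred by time $t$. Let $w^j(t)$ and $z(t)$ be the expected
continuation payoffs if the first event occurs at $t$ and is a discovery made by
$j$ or a ring. These functions are bounded, $v$ is absolutely continuous, and
\begin{equation}\label{e:flow}
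 v'=(\eta+K+1)v-\eta(s\one-ck)-\sum_jk_jw^j-z\quad\text{a.e.}
\end{equation}
Suppose that player $i$ uses $\tilde k_i(\cdot)$ until the first event and then
conforms. Subtracting the two versions of \eqref{e:flow} shows that she gains
\[
 \int_0^\infty\exp\Bigl(-\int_0^t(\eta+1+K_{\neg i}+\tilde k_i)\Bigr)
 (\tilde k_i-k_i)(w^i_i-v_i-\eta c)\,dt .
\]
Hence \eqref{e:ic} holds at almost every $t$.

Let $u(t)$ be the average of the coordinates of $v(t)$. We claim that, for almost
every $t$,
\begin{equation}\label{e:claim}
 u(t)>\widetilde T(w)\ \Rightarrow\ \varphi_{K(t)}(w)\le\widetilde T(w).
\end{equation}
If some $k_i$ is zero, then $K=0$ in the symmetric case and $K\le N-1$ in the
anonymous case. The conclusion follows because $\varphi_K$ is monotone in $K$.
Suppose instead that all $k_i$ are positive. In both cases the average of the
numbers $w^i_i$ is at most $w$: in the first each $w^i$ has equal coordinates,
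and in the second $w^i$ does not depend on $i$. So \eqref{e:ic} gives
$w-\eta c\ge u>\widetilde T(w)$. Since
$\min\{\varphi_N(w),w-\eta c\}\le\widetilde T(w)$, we get
$\varphi_N(w)\le\widetilde T(w)$. This proves \eqref{e:claim}.

Averaging \eqref{e:flow}, we find that almost everywhere on
$\{u>\widetilde T(w)\}$,
\[
 u'\ge(\eta+K)(u-\varphi_K(w))+u-\bar u\ge\eta(u-\widetilde T(w))+u-\bar u .
\]
If $\bar u>\widetilde T(w)$, choose the equilibrium so that $u(0)$ makes the last
expression positive. Then $u$ grows without bound, a contradiction.\qed

\section{Asymmetric Equilibria}

This appendix proves Proposition~\ref{p:main}. For $w\ge f$, define
\[
 T^\varepsilon(w)=
 \begin{cases}
 \max\{f,\ T(w)-\varepsilon\eta w\}&\text{if }(1-M\eta)w\ge s,\\
 f&\text{otherwise.}
 \end{cases}
\]
The map $T$ is the maximum of $s$ and a function with slope at least
$1/(1+\eta)$. So for small $\eta$, both the expression in the first line and
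$T^\varepsilon$ itself are nondecreasing. The hypothesis on $W$ says that
$W\le T^\varepsilon(PW)$.

\subsection{A Family of Payoff Sets}

Let $e_i$ be the unit vectors, and put
\[
 p_i=e_i-\one/N,\qquad Y=\{y\in\R^N:\one\cdot y=0\},\qquad
 \kappa=\frac1{2N},\qquad C_0=2N^2 .
\]
For $\theta=(L,H,G)\in\R_+^3$, the \emph{floor} of $\theta$ is the simplex with
vertices $L\one+Gp_i$. Its \emph{roof} consists of the points
\[
 \Lambda_\theta(y)=\bigl[L+H(1-|y|^2)\bigr]\one+\kappa Gy,
 \qquad y\in Y,\ |y|\le1 .
\]
Let $D(\theta)$ be the convex hull of the floor and the roof. We need two facts.
\begin{enumerate}[label=(D\arabic*)]
\item The floor contains $L\one+2\kappa Gy$ for every $y\in Y$ with $|y|\le1$.
Indeed, $y/N=\sum_i\frac{1+y_i}{N}p_i$.
\item $D(\theta)=\{(L+tH)\one+Gy:(t,y)\in Z\}$ for a set $Z$ that does not depend
on $\theta$. So if $\theta(\cdot)$ is Borel and integrable, each point of
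$D(P\theta(x))$ is the integral of a Borel selection from $D(\theta(\cdot))$.
\end{enumerate}
For a constant $R\ge2$ chosen below, define
\begin{gather*}
 \cC=\{\theta\in\R^3_+:H\le C_0G,\ G\le2R\eta L\},\qquad
 \Phi(\theta)=L+H+5N^3G,\\
 M=1+2R(5N^3+4N^2+1).
\end{gather*}
If $N=2$ and $q=0$, we also require $H=G=0$ in $\cC$. In all cases $\cC$ is a
closed convex cone on which $(1-M\eta)\Phi\le L\le\Phi$.

\begin{lemma}[One Step]\label{l:step}
There are $R$ and $\eta_0>0$, depending only on $(N,q,\varepsilon)$, such that
the following holds for $\eta\le\eta_0$. For each state $x$ and each
$\theta\in\cC$ with $D(\theta)\subset[f(x),\infty)^N$, there are
$\theta_1\in\cC$, Borel in $(x,\theta)$, and a compact convex set $\cZ$ with
\[
 D(\theta_1)\subset\cZ\subset B_x(D(\theta),\cZ),\qquad
 \Phi(\theta_1)\ge T^\varepsilon(\Phi(\theta)).
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{l:step}}

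Write $\Phi=\Phi(\theta)$. All choices of $\theta_1$ below are given by explicit
Borel formulas. If $L=0$ or $(1-M\eta)\Phi<s$, take
$\theta_1=(T^\dagger(L),0,0)$ and $\cZ=D(\theta_1)$, and use the common effort of
Section 5.

Otherwise, rescale payoffs so that $L=1$. Then $s,m\in[0,1]$ and $|c|\le1$. Put
$b=1-s$. From $s\le\Phi-M\eta$ and the definitions of $\cC$ and $M$,
\begin{equation}\label{e:margin}
 b\ge\eta+(2N^2+1)G .
\end{equation}

Suppose that $N=2$ and $q=0$. If $b>(1+\eta)c$, then $T^\circ(1)=T^\dagger(1)$.
If not, \eqref{e:stat} and \eqref{e:margin} show that both $k=(1,0)$ and
$k=(0,1)$ satisfy \eqref{e:ic}, and their payoff vectors average to
$\varphi_1(1)\one$. Take $\theta_1=(T^\circ(1),0,0)$, and let $\cZ$ be the convex
hull of $T^\dagger(1)\one$ and, in the second case, these two vectors. From now
on, $N\ge3$ or $q>0$.

Let $\delta=\varepsilon/6$. Constants in $O(\cdot)$ depend only on $N$ and $q$.
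We first choose $R$ large given $\delta$, and then $\eta_0$ so small that every
term $O(R\eta)$ is negligible relative to $\delta$. Define
\[
 \gamma_K=\frac bK+\frac cN,\qquad \gamma^\dagger=\max\{c,\gamma_N\},\qquad
 \gamma=\begin{cases}\gamma_N&\text{if }q>0,\\
 \min\{\gamma^\dagger,\gamma_{N-1}\}&\text{if }q=0.\end{cases}
\]
Then $0\le\gamma_N\le\gamma\le\gamma^\dagger\le1$ and
$T(\Phi)=\max\{s,\Phi-\eta\gamma+O(R\eta^2)\}$. The inclusions in the lemma imply
$\Phi(\theta_1)\ge f$, by \eqref{e:box}. It therefore suffices to establish them
together with
\begin{equation}\label{e:goal}
 \Phi(\theta_1)\ge\Phi-\eta(\gamma+3\delta).
\end{equation}

\subsubsection*{Step 1: Play at the vertices of the floor.}

Fix a favored player $i$. Let $\omega^j=\one+Gp_i$ for all $j$, and $z=v$, so
that \eqref{e:stat} applies. If $c\le0$, let everyone explore at full effort. If
$c>0$, put
\[
 \alpha=(b-G/N)/c-\eta,\qquad \alpha'=\alpha+G/c .
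\]
The incentive of a player $j\ne i$ to explore has the sign of
$\alpha-K_{\neg j}$, and that of $i$ has the sign of $\alpha'-K_{\neg i}$. By
\eqref{e:margin}, $\alpha\ge2N^2G/c$. If $\alpha\ge N-1$, let everyone explore at
full effort. If $\alpha<N-1$, then $G/c<1/(2N)$, and we proceed as follows.
\begin{enumerate}[label=(\alph*)]
\item $N\ge3$ and $\alpha\le1/2$. One player $j\ne i$ explores alone, at full
effort. This satisfies \eqref{e:ic} because $0\le\alpha\le\alpha'\le1$.
\item $N\ge3$, $\alpha>1/2$ and $\alpha'\le N-1$. Player $i$ rests, and the
others choose $\min\{1,\alpha/(N-2)\}$. She is willing to rest because
$\alpha'\le\alpha(N-1)/(N-2)$, so that $\alpha'\le K$.
\item $N\ge3$ and $\alpha'>N-1$. Player $i$ chooses $1$, and the others choose
$(\alpha-1)/(N-2)\in[1-G/c,1)$, which leaves them indifferent.
\item $N=2$, so that $q>0$. Player $i$ rests, and her opponent $j$ chooses $1$.
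In this case only, we change $\omega^i$ to $\one+Gp_j$. This does not affect $v$,
and gives $w^i_i-v_i-\eta c\le(\eta-q)G\le0$.
\end{enumerate}
Let $\cA$ be the finite set of payoff vectors obtained as $i$, and $j$ in
case (a), vary. Each $v\in\cA$ belongs to $B_x(D(\theta),\{v\})$. Put $d=c$ if
the favored player rests, and $d=0$ otherwise. In all cases $K\ge1/2$.

After averaging over $j$ in case (a), the payoff vector that favors $i$ is
$L_0\one+G_0p_i$, where
\[
 L_0=\varphi_K(1)=1-\eta\gamma^0,\qquad
 \gamma^0=\frac{b+Kc/N}{\eta+K}\in[0,2],\qquad
 G_0=\frac{KG+\eta c(\bar k-k_i)}{\eta+K},
\]
and $\bar k$ is the mean effort of the other players. We claim that
\begin{gather}
 (1-4\eta)G+\eta d/N\le G_0\le G+\eta d,\label{e:G}\\
 \gamma^0\ge\gamma-O(R\eta),\qquad
 \max\{\gamma^0,\gamma^\dagger\}\le\gamma_N+2Nd+O(R\eta).\label{e:gam}
\end{gather}
Note that $\gamma^0=\gamma_K+O(\eta)$.

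If $i$ rests, then $G_0=\frac{K}{\eta+K}\bigl(G+\frac{\eta c}{N-1}\bigr)$, which
gives \eqref{e:G}. Also $K\le N-1$, so $\gamma_K\ge\gamma_{N-1}\ge\gamma$.
Finally, $\gamma^\dagger-\gamma_N\le c$, and $\alpha<N-1$ implies $b\le Nc$, so
$\gamma_K-\gamma_N\le2b\le2Nc$.

If $i$ does not rest, then $-G\le c(\bar k-k_i)\le0$, which gives \eqref{e:G}.
Also $b\ge(N-1)c-G$, so $\gamma^\dagger\le\gamma_N+G$. We have $K=N$ except in
case (c). There $b\le Nc$ and $N-K\le NG/c$, so $\gamma_K=\gamma_N+O(G)$. This
proves the claim.

\subsubsection*{Step 2: The new parameters.}

\emph{Small floor: $G<R\eta$.} Let
\[
 \theta_1=(L_1,H_1,G_1)=\bigl(L_0,\ [H-\eta(2C_0d+\delta)]^+,\ G_0\bigr).
\]
Then $G_1\le(R+1)\eta\le2R\eta L_1$ and $H_1\le C_0(1-4\eta)G\le C_0G_1$, so
$\theta_1\in\cC$. By \eqref{e:G} and \eqref{e:gam},
\[
 \Phi(\theta_1)\ge\Phi-\eta\bigl(\gamma+\delta+O(R\eta)\bigr)
 +\eta d\,(5N^2-2C_0-2N).
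\]
The last term is nonnegative, and \eqref{e:goal} follows.

\emph{Large floor: $G\ge R\eta$.} Let
\[
 G_1=(1-4\eta)G,\qquad u_1=1+H-\eta(\gamma+2\delta),\qquad
 \widetilde H=u_1-L_0 .
\]
If $\widetilde H\le0$, put $L_1=L_0$ and $H_1=0$. Otherwise put
$H_1=\min\{\widetilde H,C_0G_1\}$ and $L_1=u_1-H_1$. In both cases
$L_1\ge L_0\ge1-2\eta$ and $L_1+H_1\ge u_1$. So $\theta_1\in\cC$ and
\eqref{e:goal} holds.

Suppose that $\widetilde H>0$. By \eqref{e:G} and \eqref{e:gam},
\[
 H-3\eta\delta\le\widetilde H\le H+2N\eta d-\eta\delta\le C_0G_0 .
\]
It follows that
\begin{equation}\label{e:H}
 -3\eta\delta\le H_1-H\le2N\eta,\qquad \theta_1-\theta=O(\eta),\qquad
 G_0H_1/\widetilde H\ge G_1 .
\end{equation}
Shrink the simplex with vertices $L_0\one+G_0p_i$ toward $u_1\one$ by the factor
$H_1/\widetilde H$. By the last inequality, the result contains the floor of
$\theta_1$.

In the remaining cases, that floor lies in $\conv\cA$. Thus in every case, each
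point of the floor of $\theta_1$ is a convex combination of
$\Lambda_{\theta_1}(0)$ and a point of $\conv\cA$, with positive weight on the
latter.

\subsubsection*{Step 3: Reduction to points of tangency.}

Let $\cZ=\conv(\cA\cup D(\theta_1))$. Since $B_x(D(\theta),\cZ)$ is compact and
convex, it suffices to find, for each $\lambda\in\R^N$, a generated $v$ with
$\lambda\cdot v\ge\max_{z\in\cZ}\lambda\cdot z$. This is immediate if the maximum
is attained on $\cA$, so assume that it is not.

By Step 2, the maximum is then not attained on the floor of $\theta_1$. It is
attained at a roof point $\hat v=\Lambda_{\theta_1}(y)$, and (D1) implies $H_1>0$
and $\lambda\cdot\one>0$. Normalize $\lambda=\one/N+\xi$ with $\xi\in Y$. By (D1)
again,
\[
 L_1+2\kappa G_1|\xi|<\lambda\cdot\hat v\le L_1+H_1+\kappa G_1|\xi| ,
\]
so $\kappa G_1|\xi|<H_1$. Maximizing the quadratic function
$\lambda\cdot\Lambda_{\theta_1}$ now gives
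\begin{equation}\label{e:tan}
 y=\frac{\kappa G_1}{2H_1}\,\xi,\quad |y|<\tfrac12,\quad \kappa|\xi|\le C_0,
 \quad \lambda\cdot\Lambda_{\theta_1}(y')=\lambda\cdot\hat v-H_1|y'-y|^2 .
\end{equation}

Let $w=\Lambda_\theta(y)$, and put
\[
 \Delta=\lambda\cdot(w-\hat v)
 =1-L_1+(H-H_1)(1-|y|^2)+\kappa(G-G_1)\,\xi\cdot y .
\]
For a small floor, \eqref{e:G}, \eqref{e:gam} and \eqref{e:tan} give
\begin{align}
 \Delta&\ge\eta\bigl[\gamma^\dagger-2Nd+\tfrac34(2C_0d+\delta)
 -\tfrac12C_0d-O(R\eta)\bigr]\notag\\
 &\ge\eta\bigl(\gamma^\dagger+\tfrac12C_0d+\tfrac12\delta\bigr).\label{e:Ds}
\end{align}
For a large floor, $\xi\cdot y\ge0$ and \eqref{e:H} give
\begin{equation}\label{e:Dl}
 \Delta\ge\eta(\gamma+2\delta)+(H_1-H)|y|^2\ge\eta(\gamma+\delta).
\end{equation}

Now suppose that $v$ is generated with $K\ge1$, and that for some $\zeta\ge0$ we
have $\lambda\cdot z\ge\lambda\cdot\hat v-\zeta$ and
$\lambda\cdot w^j\ge\lambda\cdot w-\zeta$ for all $j$. By \eqref{e:pk},
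\[
 (\eta+K+1)\,\lambda\cdot(v-\hat v)\ge
 \eta(s-c\,\lambda\cdot k-\lambda\cdot\hat v)+K\Delta-(K+1)\zeta .
\]
Since $\lambda\cdot\hat v=1+O(R\eta)$, we obtain
$\lambda\cdot v\ge\lambda\cdot\hat v$ whenever
\begin{equation}\label{e:test}
 \Delta\ge\eta\,\frac{b+c\,\lambda\cdot k}{K}+2\zeta+O(R\eta^2).
\end{equation}

\subsubsection*{Step 4: Equal efforts.}

Let $\omega^j=w$ for all $j$, and let $z=\Lambda_{\theta_1}(y')$ with
$y'=(1+\eta)(G/G_1)y$. This is well defined because $(1+\eta)G/G_1\le2$. The
projections of $w$ and $z$ on $Y$ are $\kappa Gy$ and $(1+\eta)\kappa Gy$. So if
all players choose the same effort, \eqref{e:pk} shows that the projection of $v$
is $\kappa Gy$. Hence $w_i-v_i$ is the same for all $i$. By continuity, some
common effort satisfies \eqref{e:ic}.

If this effort is less than one, then $w_i-v_i\le\eta c$, so
$\lambda\cdot v\ge\lambda\cdot\hat v+\Delta-\eta c$. If it equals one, apply
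\eqref{e:test} with $(b+c\,\lambda\cdot k)/K=\gamma_N$ and
\[
 \zeta=H_1|y'-y|^2\le\tfrac14C_0\,|G_1-(1+\eta)G| .
\]
Either way we are done if $\Delta\ge\eta\gamma^\dagger+2\zeta+O(R\eta^2)$. For a
small floor, $2\zeta\le\frac12C_0\eta d+O(R\eta^2)$, and \eqref{e:Ds} suffices.
For a large floor, $\zeta=O(R\eta^2)$, and \eqref{e:Dl} suffices if
$\gamma^\dagger\le\gamma+\delta/2$.

It remains to treat a large floor with $\gamma^\dagger>\gamma+\delta/2$. Then
$c>\gamma_N\ge0$, which implies $b<(N-1)c$. Moreover, $\gamma=\gamma_{N-1}$ if
$q=0$.

\subsubsection*{Step 5: A budget breaker.}

For $\tau\in\R^N$ with $\lambda\cdot\tau=0$, let $\tau^Y$ be its projection on
$Y$, so that $\tau=\tau^Y-(\xi\cdot\tau^Y)\one$. Define
\[
 z[\tau]=\Lambda_{\theta_1}\Bigl(y+\frac{\eta\tau^Y}{\kappa G_1}\Bigr),\qquad
 w[\tau]=\Lambda_\theta\Bigl(y+\frac{\eta\tau^Y}{\kappa G}\Bigr).
\]
These are well defined when $R$ is large relative to $|\tau|$. By \eqref{e:H},
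$H/G-H_1/G_1=O(1/R)$. Expanding the squares and using \eqref{e:tan}, we get
\begin{equation}\label{e:flat}
 |z[\tau]-\hat v-\eta\tau|+|w[\tau]-w-\eta\tau|
 =O\bigl(\eta(1+|\tau|^2)/R\bigr).
\end{equation}
Also $w-\hat v=O(\eta)$ by \eqref{e:H}.

Let $i$ be a player with the largest weight, so that $\lambda_i\ge1/N$. For a
constant $\Gamma>0$, put
\[
 \tau^0_j=-\Gamma\quad(j\ne i),\qquad \tau^0_i=\Gamma(1-\lambda_i)/\lambda_i .
\]
Then $\lambda\cdot\tau^0=0$ and $|\tau^0_i|\le N\Gamma$. Let $\omega^j=w$ for all
$j$, and $z=z[\tau^0]$. Every $j\ne i$ chooses $k_j=1$, and $i$ chooses a best
response $k_i\in\{0,1\}$. For $j\ne i$,
\[
 (\eta+K+1)(w_j-v_j)=\eta(w_j-m)+w_j-z_j
 =\eta\bigl[\Gamma+O(1)+O(\Gamma^2/R)\bigr].
\]
Fix $\Gamma$ large, depending only on $N$ and $q$, and then take $R$ large. Then
$w_j-v_j\ge\eta\ge\eta c$, so \eqref{e:ic} holds for every player.

The ratio $(b+c\,\lambda\cdot k)/K$ equals $\gamma_N$ if $k_i=1$. If $k_i=0$, it
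equals
\[
 \frac{b+c(1-\lambda_i)}{N-1}.
\]
If $q=0$, this is at most $\gamma_{N-1}=\gamma$, because $\lambda_i\ge1/N$. If
$q>0$ and $\lambda_i\ge1-\delta/2$, it is at most
$b/(N-1)+\delta/2\le\gamma+\delta/2$, because $b<(N-1)c$. In both cases
\eqref{e:Dl} implies \eqref{e:test}, since $\zeta=O(\eta/R)$ by \eqref{e:flat}.

\subsubsection*{Step 6: Credit.}

Finally, let $q>0$ and $\lambda_i<1-\delta/2$. Some $l\ne i$ then has
$\lambda_l\ge\delta/(2N)$. Put
\[
 \tau^1=\frac{2\Gamma}{q}\Bigl(e_i-\frac{\lambda_i}{\lambda_l}e_l\Bigr),
\]
so that $\lambda\cdot\tau^1=0$ and $|\tau^1|=O(1/\delta)$. Modify Step 5 by
setting $\omega^i=w[\tau^1]$ and $k=\one$. For $R\ge\delta^{-2}$, equations
\eqref{e:pk} and \eqref{e:flat} give
\[
 (\eta+N+1)(w-v)=-\eta(\tau^0+q\tau^1)+\eta\,\iota,\qquad
 w^i=w+q\eta\tau^1+O\bigl(\eta/(\delta^2R)\bigr).
\]
Here $|\iota|$ is at most a constant independent of $\Gamma$, plus
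$O(1/(\delta^2R))$.

For $j\ne i$ we have $w^j=w$ and $\tau^1_j\le0$, so $w^j_j-v_j\ge\eta$ as in
Step 5. For player $i$,
\[
 (\eta+N+1)(w^i_i-v_i)\ge
 \eta\bigl[2N\Gamma-N\Gamma-|\iota|-O(1/(\delta^2R))\bigr],
\]
so $w^i_i-v_i\ge\eta$ too, when $\Gamma$ and then $R$ are large. Thus
\eqref{e:ic} holds. Now $(b+c\,\lambda\cdot k)/K=\gamma$ and
$\zeta=O(\eta/(\delta^2R))$. Taking $R$ to be a large multiple of $\delta^{-3}$,
we see that \eqref{e:Dl} implies \eqref{e:test}.\qed

\subsection{Proof of Proposition~\ref{p:main}}

Since $W\le T^*(PW)$, we have $W\le V^*\le\bar F$. Define
\[
 \cE_0(x)=[f(x),\bar F(x)]^N,\qquad \cE_{j+1}(x)=B_x(P\cE_j(x),\cE_j(x)).
\]
By \eqref{e:box} and monotonicity, these compact convex sets decrease in $j$. The
map $B$ is locally bounded and has a closed graph in $(s,m,\cW,\cZ)$, so each
$\cE_j$ is Borel.

We construct Borel maps $\theta^j:\cX\to\cC$ with
\[
 D(\theta^j(x))\subset\cE_j(x),\qquad \Phi(\theta^j(x))\ge W(x).
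\]
In particular, the sets $\cE_j(x)$ are nonempty. Start with $\theta^0=(W,0,0)$.
Given $\theta^j$, its coordinates are bounded by a multiple of $\bar F$, and
$P\theta^j(x)\in\cC$. By (D2) and $Pf\ge f$,
\[
 D(P\theta^j(x))\subset P\cE_j(x)\subset[f(x),(1+\nu)\bar F(x)]^N .
\]
Apply Lemma~\ref{l:step} to $P\theta^j(x)$, obtaining $\theta^{j+1}(x)$ and
$\cZ$. As $\Phi$ is linear,
$\Phi(\theta^{j+1})\ge T^\varepsilon(PW)\ge W$. By \eqref{e:box},
$\cZ\subset\cE_0(x)$. If $\cZ\subset\cE_n(x)$ for some $n\le j$, then
\[
 \cZ\subset B_x(P\cE_j(x),\cZ)\subset B_x(P\cE_n(x),\cE_n(x))=\cE_{n+1}(x).
\]
So $D(\theta^{j+1}(x))\subset\cZ\subset\cE_{j+1}(x)$, which completes the
construction.

Let $\cE=\bigcap_j\cE_j$, a Borel map with nonempty compact convex values. The
support function of $P\cE_j(x)$ is the integral of the support functions of
$\cE_j$. By dominated convergence, $P\cE=\bigcap_jP\cE_j$. The closed graph
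property then gives $\cE(x)\subset B_x(P\cE(x),\cE(x))$. By Lemma~\ref{l:sg},
$\cE(x)$ consists of equilibrium payoffs.

Finally, let $L^j(x)$ be the first coordinate of $\theta^j(x)$. Then
$L^j(x)\one\in\cE_j(x)$ and $L^j(x)\ge(1-M\eta)W(x)$. Any limit point of these
vectors lies in $\cE(x)$.\qed

\section{Welfare Results}

\subsection{Proof of Proposition~\ref{p:brown}}\label{s:brown}

Write $\cL u=\frac12\sigma^2u''-\mu u'$. Let $A_t$ and $S_t$ be the gap and the
best quality after a distance $t$ has been explored from the state $(a,0)$. Put
$Qu(a)=\E[\me^{S_h}u(A_h)]$, so that $P(\me^\ell u)=\me^\ell Qu$. Suppose that
$u$ is $C^1$ and piecewise $C^2$, and is bounded together with these derivatives.
Since $S$ increases only when $A=0$, It\^o's formula gives
\begin{equation}\label{e:ito}
 Qu(a)=u(a)+\E\int_0^h\me^{S_t}\cL u(A_t)\,dt
 +\bigl(u(0)+u'(0)\bigr)\E[\me^{S_h}-1].
\end{equation}

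\paragraph*{Assumption~\ref{a:1}.} Clearly $Pf\ge f$. By \eqref{e:li}, there is
$\rho>1$ with $\nu_0=(\frac12\sigma^2\rho^2+\mu\rho)^+<r/N$. The function
$F_0(a)=1+\me^{-\rho a}/(\rho-1)$ satisfies $F_0(0)+F_0'(0)=0$ and
$\cL F_0\le\nu_0F_0$. By \eqref{e:ito} and Gronwall's inequality,
$QF_0\le\me^{\nu_0h}F_0$. So $F=\me^\ell F_0$ has the required properties for
small $h$.

\paragraph*{The limit equation.} Fix $g\in\{g^*,g^\circ,g^\dagger\}$. Let
$\widetilde T$ be the corresponding operator, and $V$ its largest admissible
solution. The function $g$ is nondecreasing and Lipschitz on $[1,\infty)$, with
$g(u)\ge u/N$. After dividing payoffs by $\me^\ell$,
\begin{equation}\label{e:Texp}
 \widetilde T(w)=\max\{1,\ w-\eta g(w)+O(\eta^2w)\}.
\end{equation}

For $\beta$ near one, let $\psi_\beta=1$ on $(-\infty,0]$, and let it solve
\[
 \tfrac12\sigma^2\psi_\beta''+\mu\psi_\beta'=\beta^2r\,g(\psi_\beta)
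 \ \text{ on }(0,\infty),\qquad \psi_\beta(0)=1,\quad\psi_\beta'(0)=0 .
\]
The ratio $\pi=\psi_\beta'/\psi_\beta$ satisfies
$\frac12\sigma^2\pi'\ge\beta^2r/N-\frac12\sigma^2\pi^2-\mu\pi$. By \eqref{e:li},
the right side has a positive lower bound for $\pi\in[0,1]$. So $\pi$ increases
from zero, crosses one transversally at a unique point $\bar a_\beta$, and stays
above one afterwards. In particular $\psi_\beta$ increases to infinity, and
$U(a)=\psi_1(\bar a_1-a)$ is the unique solution of \eqref{e:ode}.

Put $u_{\beta,t}(a)=\psi_\beta(t-a)/\beta$ and
$U_\beta=u_{\beta,\bar a_\beta}$. Then $U_\beta\to U$ uniformly as $\beta\to1$,
and
\begin{equation}\label{e:Lu}
 \cL u_{\beta,t}=\beta r\,g(\beta u_{\beta,t})\ \text{ on }(0,t),\qquad
 \cL u_{\beta,t}=0\ \text{ on }(t,\infty).
\end{equation}
The quantity $u_{\beta,t}(0)+u_{\beta,t}'(0)$ is zero for $t=\bar a_\beta$ and
negative for larger $t$.

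\paragraph*{Lower bound.} Fix $\beta>1$ close to one, and let
$u=\max\{1,U_\beta\}$. Then $\{u>1\}=[0,a_1)$, where $0<a_1<\bar a_\beta$ and
$U_\beta'(a_1)<0$. By \eqref{e:ito} and \eqref{e:Lu}, uniformly on $[0,a_1)$,
\[
 Qu\ge QU_\beta\ge u+\beta\eta g(u)-o(\eta).
\]
Take $\varepsilon=(\beta-1)/(2N)$. By \eqref{e:Texp}, monotonicity and
$g(u)\ge u/N$, we have $u\le\widetilde T(Qu)-\varepsilon\eta\,Qu$ on $[0,a_1)$
for small $h$. So $W=\me^\ell u$ is an admissible subsolution, and $V\ge W$.

For the margin, note that $u$ is nonincreasing, and that $A_h$ is nondecreasing
in the initial gap along each Brownian path. Hence on $[0,a_1)$,
\[
 Qu(a)\ge\E[u(A_h)\mid A_0=a_1]\ge1+C\sqrt h
\]
for some $C>0$ and all small $h$. The last step uses $U_\beta'(a_1)<0$ and the
fact that $A_h\le a_1-\sqrt h$ with probability bounded away from zero. Since
$M\eta\,Qu=O(h)$, the margin holds for small $h$. In cases (i) and (ii),
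Proposition~\ref{p:main} therefore gives $\bar v\ge(1-M\eta)\me^\ell U_\beta$.

\paragraph*{Upper bound.} Fix $\beta<1$ close to one, and a compact interval
$I=[\bar a_\beta,t_1]$. For $t\in I$, equations \eqref{e:ito} and \eqref{e:Lu}
give $Qu_{\beta,t}\le u_{\beta,t}+\beta\eta g(u_{\beta,t})+o(\eta)$, uniformly in
$t$ and $a$. Since $u_{\beta,t}\ge1/\beta>1$, equation \eqref{e:Texp} gives, for
small $h$,
\begin{equation}\label{e:super}
 \widetilde T(Qu_{\beta,t})\le u_{\beta,t}-\frac{(1-\beta)\eta}{2N}
 \qquad(t\in I).
\end{equation}
For $g=g^*$, supersolutions dominate $V^*$. So $V^*\le\me^\ell U^*_\beta$, where
$U^*_\beta$ denotes $U_\beta$ for $g^*$.

For the other choices of $g$, observe that $U^*_\beta$ is bounded and equals
$1/\beta$ outside a bounded set. We can therefore choose $t_1$, independently of
$h$, with $U^*_\beta\le u_{\beta,t_1}$. Then $V\le\me^\ell u_{\beta,t_1}$. The
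map $t\mapsto u_{\beta,t}$ is continuous in the supremum norm, so the set of
$t\in I$ with $V\le\me^\ell u_{\beta,t}$ is closed. By $V=\widetilde T(PV)$ and
\eqref{e:super}, it is also open in $I$. It is thus all of $I$, and
$V\le\me^\ell U_\beta$.

Together with Propositions~\ref{p:coop} and~\ref{p:anon}, the two bounds prove
the result when we let $h\to0$ and then $\beta\to1$.\qed

\subsection{Proof of Corollary~\ref{c:rank}}

For a solution of \eqref{e:ode}, let $\pi=-U'/U$, so that
$U(a)=\exp\int_a^\infty\pi$. Until it reaches zero at $\bar a$, the function
$\pi$ solves
\[
 \tfrac12\sigma^2\pi'=\tfrac12\sigma^2\pi^2+\mu\pi-r\,g(U)/U,\qquad \pi(0)=1 .
\]
Since $1/N\le g^\circ(u)/u\le1/(N-1)$, comparison of these equations gives
$\pi^*_{N-1}\le\pi^\circ_N\le\pi^*_N$. For $1<u<N$ we have $g^\circ(u)/u>1/N$,
and $U^\circ_N$ takes such values just below its threshold. So $\pi^\circ_N$
reaches zero strictly before $\pi^*_N$ does. Integration gives the claims.\qed

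\subsection{Proof of Proposition~\ref{p:gen}}

Let $\bar\eta=rh$ refer to the original landscape, so that $\eta=\bar\eta/n$ in
the subdivision. The subdivision satisfies Assumption~\ref{a:1} with the function
$(1+\nu)^{l/n}F(x)$ and the rate $(1+\nu)^{1/n}-1\le\nu/n$. Its payoffs at
$(x,0)$ are at most $\bar F(x)$, where $\bar F$ refers to the original landscape.
On states of this form, the Bellman equation reads $V=T^n(PV)$, where $T^n$ is
the $n$-th iterate of the scalar map $T$. Let $V_{n,J}$ be the result of applying
$V\mapsto T^n(PV)$ to $f$ a total of $J$ times. Then $V_{n,J}\le P^Jf$.

We first show that, for $w\ge f$,
\begin{equation}\label{e:iter}
 (T^\varepsilon)^n(w)\ge T^n(w)-(\varepsilon\bar\eta+M\eta)w .
\end{equation}
Let $u_l=(T^\varepsilon)^l(w)$ and $t_l=T^l(w)$. Both sequences are nonincreasing
and lie in $[f,w]$. As long as $(1-M\eta)u_l\ge s$, the difference $t_l-u_l$
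grows by at most $\varepsilon\eta w$ per step. If this inequality first fails at
some $l<n$, then
\[
 t_n\le t_l\le u_l+\varepsilon\bar\eta w\le s+(M\eta+\varepsilon\bar\eta)w ,
\]
while $u_n\ge s$. Either way, \eqref{e:iter} holds.

In the subdivided landscape, the iterates of $V\mapsto T^\varepsilon(PV)$
starting from $f$ increase to an admissible function $W$. By monotonicity,
$W\le T^\varepsilon(PW)$. Applying \eqref{e:iter} to each of $J$ trials gives
\[
 W(x,0)\ge V_{n,J}(x)-J(\varepsilon\bar\eta+M\eta)P^Jf(x).
\]
Apply Proposition~\ref{p:main}, let $n\to\infty$, and then let
$\varepsilon\to0$. We obtain
\begin{equation}\label{e:J}
 \liminf_{n\to\infty}\,(\bar v_n-V_{n,J})\ge0\qquad\text{for every }J.
\end{equation}

(i) The map $(T^*)^n$ has Lipschitz constant
$(1+\eta/N)^{-n}\le(1+\bar\eta/N)^{-1}$. Hence
\begin{equation}\label{e:tail}
 0\le V^*_n-V_{n,J}\le\Bigl(\frac{1+\nu}{1+\bar\eta/N}\Bigr)^J\bar F ,
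\end{equation}
which tends to zero uniformly in $n$. Combine this with \eqref{e:J} and
$\bar v_n\le V^*_n$.

(ii) Let $f_\infty=\sup_jP^jf$. By monotone convergence, $Pf_\infty=f_\infty$. By
\eqref{e:tail} for the cooperative problem, $V^\circ_n\le V^*_n\le f_\infty$.
Since $T^\circ$ is monotone and $1$-Lipschitz,
\[
 V^\circ_n(x)-V_{n,J}(x)\le P^J(f_\infty-f)(x)=f_\infty(x)-P^Jf(x),
\]
which tends to zero uniformly in $n$. Combine this with \eqref{e:J} and
Proposition~\ref{p:anon}.

(iii) The operator $T^\circ$ dominates the cooperative operator of a team of
$N-1$ players. For $c\ge0$ this follows from $T^\circ\ge\varphi_{N-1}$, and for
$c<0$ from $T^\circ=\varphi_N$ and $w\ge m$. So $V_{n,J}$ dominates the
corresponding cooperative value for $J$ trials. Now use \eqref{e:J}, and
\eqref{e:tail} with $N-1$ in place of $N$.\qed

\begin{thebibliography}{99}\small
\bibitem{amp} Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing
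in repeated partnerships. \emph{Econometrica} 59, 1713--1733.
\bibitem{aps} Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of
discounted repeated games with imperfect monitoring. \emph{Econometrica} 58,
1041--1063.
\bibitem{bk} Benoit, J.-P. and V. Krishna (1985). Finitely repeated games.
\emph{Econometrica} 53, 905--922.
\bibitem{bh} Bolton, P. and C. Harris (1999). Strategic experimentation.
\emph{Econometrica} 67, 349--374.
\bibitem{boh} Bonatti, A. and J. H\"orner (2011). Collaborating.
\emph{American Economic Review} 101, 632--663.
\bibitem{cal} Callander, S. (2011). Searching and learning by trial and error.
\emph{American Economic Review} 101, 2277--2308.
\bibitem{cur} Curello, G. (2021). Incentives for collective innovation.
arXiv:2109.01885, revised version.
\bibitem{flm} Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem
with imperfect public information. \emph{Econometrica} 62, 997--1039.
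\bibitem{geo} Georgiadis, G. (2015). Projects and team dynamics.
\emph{Review of Economic Studies} 82, 187--218.
\bibitem{hol} Holmstr\"om, B. (1982). Moral hazard in teams.
\emph{Bell Journal of Economics} 13, 324--340.
\bibitem{hkr} H\"orner, J., N. Klein and S. Rady (2022). Overcoming free-riding
in bandit games. \emph{Review of Economic Studies} 89, 1948--1992.
\bibitem{kec} Kechris, A. (1995). \emph{Classical Descriptive Set Theory}.
Springer.
\bibitem{krc} Keller, G., S. Rady and M. Cripps (2005). Strategic
experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.
\bibitem{lm} Legros, P. and S. Matthews (1993). Efficient and nearly-efficient
partnerships. \emph{Review of Economic Studies} 60, 599--611.
\bibitem{li} Li, S. (2021). Strategic exploration for innovation.
arXiv:2108.07218, version of December 2023.
\bibitem{mer} Mertens, J.-F. (2003). A measurable ``measurable choice'' theorem.
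In A. Neyman and S. Sorin (eds.), \emph{Stochastic Games and Applications},
Kluwer, 107--130.
\bibitem{pw} P\k{e}ski, M. and T. Wiseman (2015). A folk theorem for stochastic
games with infrequent state changes. \emph{Theoretical Economics} 10, 131--173.
\bibitem{rmm} Radner, R., R. Myerson and E. Maskin (1986). An example of a
repeated partnership game with discounting and with uniformly inefficient
equilibria. \emph{Review of Economic Studies} 53, 59--69.
\bibitem{wu} Wu, N. (2023). Sharing credit for joint research. arXiv:2307.12104.
\end{thebibliography}

\end{document}
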